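\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,algorithm,algorithmic}
\usepackage[square,numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ones}{\mathbf 1}
\newcommand{\reals}{\mathbb R}
\newcommand{\xe}{x_{\mathrm{extr}}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{Regularized Acceleration of Gossip on Changing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gossip, extrapolation, time-varying graphs, decentralized optimization.}

\begin{document}

\begin{abstract}
We determine how much a network can change before averaging can no longer be accelerated. Suppose the graph Laplacians have condition number $\chi$, stay within a factor $1\pm\alpha$ of a fixed matrix, and move by a factor at most $1+\delta$ per round. Up to powers of $\log\chi$, the optimal worst-case number of communication rounds is $\sqrt\chi+\min\{1,\delta\}^{2\rho-1}\chi^{\rho}$, where $\rho=\pi/(2\pi-2\arcsin\alpha)$. A regularized extrapolation scheme attains this bound by sending one number per link and round. The lower bound holds for all protocols. We deduce the communication complexity of smooth strongly convex optimization over the same networks.
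\end{abstract}

\maketitle

\section{Introduction}
Consider $n$ agents, each holding one entry of $y\in\reals^n$, who need to compute the mean $\bar y=\ones^Ty/n$ by talking to their neighbors in a changing graph. The basic method is the \emph{gossip iteration}
\begin{equation}\label{eq:gi}
x_{t+1}=x_t-W_tx_t,\qquad x_0=y,\tag{GI}
\end{equation}
where $W_t$ is the Laplacian of the connected weighted graph in use at round $t$. When the nonzero eigenvalues of every $W_t$ lie in $[1/\chi,1]$, this halves the error every $O(\chi)$ rounds. We ask which changes in the graph still allow a faster method.

The two extreme cases are understood. On a fixed graph, Chebyshev acceleration \citep{GV} needs $O(\sqrt\chi)$ rounds. This is optimal, and it leads to optimal methods for decentralized optimization \citep{Sca,KSR}. If the graph changes arbitrarily, order $\chi$ rounds are necessary \citep{KGGR}. Metelev, Rogozin, Kovalev and Gasnikov \citep{Met1} asked whether acceleration is possible when the changes are limited. Limiting the \emph{number} of modified edges does not help, since two changes per round already prevent acceleration \citep{Met2}. Positive results are known when changes are rare \citep{Rog}, for special sequences with a permanent connected skeleton \citep{Met1}, and for random networks \citep{Even,Met2}. We know of no matching bounds between $\sqrt\chi$ and $\chi$ for worst-case changes.

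We measure changes spectrally, by their amplitude $\alpha$ and their speed $\delta$, and treat them as perturbations of a linear iteration. Perturbed iterations are also studied in the regularized nonlinear acceleration of Scieur, d'Aspremont and Bach \citep{SAB}. They split the error of an extrapolation into a noiseless term and a term coming from perturbations. They then regularize the weights, giving up some speed on the first term to keep the second under control. Our scheme makes a similar tradeoff for gossip. Agents have no cheap access to global inner products, so our weights are fixed in advance.

Our main result is that, up to powers of $\log\chi$, the optimal number of rounds is
\begin{equation}\label{eq:main}
T_\star=\ell\left(\frac{\chi}{\ell^2}\right)^{\rho},\qquad
\rho=\frac{\pi}{2(\pi-\arcsin\alpha)},\qquad
\ell=\min\big\{\sqrt\chi,\ \max\{1,1/\delta\}\big\}.
\end{equation}
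This holds uniformly in all parameters (Theorems~\ref{th:up} and~\ref{th:low}), and it contains the two known cases. It shows that any fixed amplitude $\alpha<1$ allows a polynomial speedup, however fast the graph moves. For example, $\alpha=1/2$ gives $\chi^{3/5}$. With no limit on the amplitude and $\delta\le1$, the answer is $\sqrt\chi+\delta\chi$. The lower bound applies even to agents who know all future graphs and send unlimited messages.

Section~\ref{sec:model} sets up the model and recalls polynomial acceleration. Section~\ref{sec:reg} builds the regularized scheme and bounds its complexity. Section~\ref{sec:low} constructs networks that match this bound. Section~\ref{sec:ext} treats optimization and flooding, and discusses related methods.

\section{Gossip Acceleration}\label{sec:model}
A \emph{Laplacian} is a symmetric matrix with quadratic form $\sum_{i<j}w_{ij}(x_i-x_j)^2$, where $w_{ij}\ge0$. Its edges are the pairs with $w_{ij}>0$. In round $t$, messages travel along the edges of $W_t$. Agent $i$ can then compute $(W_tx)_i$ from its incident weights and one number per neighbor. Matrix inequalities, norms and inverses are taken on $\ones^\perp$.

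\begin{definition}
Let $\chi\ge9$, $\alpha\in[0,1]$ and $\delta\in[0,\infty]$. A sequence of Laplacians is \emph{admissible} if, for some symmetric $W\succ0$ and all $t$,
\begin{align}
\chi^{-1}I&\preceq W_t\preceq I,\tag{C}\label{eq:C}\\
(1-\alpha)W&\preceq W_t\preceq(1+\alpha)W,\tag{A}\label{eq:A}\\
(1+\delta)^{-1}W_t&\preceq W_{t+1}\preceq(1+\delta)W_t.\tag{S}\label{eq:S}
\end{align}
A protocol is \emph{$\varepsilon$-accurate} if its output satisfies $\|x-\bar y\ones\|\le\varepsilon\|y-\bar y\ones\|$.
\end{definition}

Condition \eqref{eq:A} is void for $\alpha=1$, and \eqref{eq:S} is void for $\delta=\infty$. Condition \eqref{eq:A} does not require any edge to persist. It holds, for instance, when each $W_t$ is a different spectral sparsifier of one graph. Our protocol uses $\chi,\alpha,\delta$ but not $W$.

Throughout, we set
\[
\phi=\arcsin\alpha,\qquad \sigma=\frac1{10\ln\chi},
\]
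so that $1/\rho=2-2\phi/\pi$, $\sigma<1/20$ and $\chi^{\sigma}=e^{1/10}$. We write $X\lesssim Y$ when $X\le C(\ln\chi)^CY$ for an absolute constant $C$. Constants in $O(\cdot)$ are absolute too.

If $W_t=W$ for all $t$, combining the iterates of \eqref{eq:gi} with weights summing to one leaves the error $p(I-W)(y-\bar y\ones)$, for a polynomial with $p(1)=1$. Chebyshev polynomials make it small at degree $O(\sqrt\chi)$. If the graph moves, each step adds a perturbation $(W-W_t)x_t$, which is amplified and then produces further perturbations. By \eqref{eq:A}, its size relative to the iterate is at most $\alpha$ in the energy norm. We therefore look for weights that amplify perturbations by less than $1/\alpha$.

\section{Regularized Acceleration of Gossip}\label{sec:reg}
We define the weights in \S\ref{ss:w} and bound the effect of perturbations in \S\ref{ss:sens}. The scheme is then used twice. In \S\ref{ss:slow} it runs with weak regularization on windows of at most $\ell$ rounds, where the graph barely moves. In \S\ref{ss:rate} it runs on top of these windows, with regularization tuned to $\alpha$.

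\subsection{Regularized Extrapolation Weights}\label{ss:w}
The parameters are an angle $\psi\in(0,\pi/2-3\sigma]$, which sets the strength of the regularization, a step size $\eta\ge1$, and a tolerance $\zeta\in(0,1]$. Put
\[
\beta=2-\tfrac2\pi(\psi+3\sigma)\in[1,2),
\]
and let $\theta\in(0,1)$ solve $\eta(1-\theta^2)^\beta=\theta\sigma^2/2$. Then $1-\theta^2\le\sigma$, so $\theta\ge0.96$ and
\[
\frac1{1-\theta}\le\frac2{1-\theta^2}\le5\sigma^{-2}\eta^{1/\beta}.
\]
Define weights $c_s\ge0$, which sum to one, by
\[
\sum_{s\ge0}c_sz^s=\left(\frac{1-\theta^2}{1-\theta^2z}\right)^{\beta}.
\]
Let $T$ be the least integer with $\theta^T\le\zeta(1-\theta)/(8\eta)$. It satisfies
\begin{equation}\label{eq:T}
T=O\Big(\sigma^{-2}\eta^{1/\beta}\ln\frac{\eta}{\sigma\zeta}\Big).
\end{equation}

\begin{algorithm}[H]
\caption{Regularized Gossip Extrapolation}\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE A vector $y$, matrices $A_0,\dots,A_{T-1}$ revealed in turn, parameters $(\psi,\eta,\zeta)$.
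\STATE For $t=0,\dots,T$, compute $x_t=y-\eta\sum_{s=0}^{t-1}c_s\,A_{t-1-s}x_{t-1-s}$.
\ENSURE $\xe=\sum_{t=0}^T\theta^{-2t}x_t\big/\sum_{t=0}^T\theta^{-2t}$.
\end{algorithmic}
\end{algorithm}

The algorithm multiplies by each $A_t$ once. If $A_t\ones=0$ and $\ones^TA_t=0$, it fixes constant vectors and preserves the mean, so it suffices to study it on $\ones^\perp$. Its response to perturbations is governed by
\[
h(q)=\eta\sum_{s\ge0}c_s(q/\theta)^{s+1}=\frac{\sigma^2}2\,\frac{q}{(1-\theta q)^\beta}.
\]

\begin{proposition}\label{pr:gain}
For all $\lambda\in[0,1]$ and all complex $q$ with $|q|\le1$,
\[
|h(q)|\le5\eta,\qquad
\left|\frac{1}{1+\lambda h(q)}\right|\le\frac2{\sin\psi},\qquad
\left|\frac{\lambda h(q)}{1+\lambda h(q)}\right|\le\frac1{\sin\psi}.
\]
\end{proposition}
\begin{proof}
The coefficients of $h$ are nonnegative, so $|h(q)|\le h(1)=\eta(1+\theta)^\beta/\theta\le5\eta$. Let $w=\lambda h(q)$, which we may assume nonzero. If $|1-\theta q|\ge\sigma$, then $|w|\le1/2$ and the other two bounds follow.

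Otherwise $|1-q|\le|1-\theta q|+1-\theta\le2|1-\theta q|<2\sigma$, which gives $|\arg q|\le3\sigma$. Since $1-\theta q$ has positive real part,
\[
|\arg w|\le\beta\pi/2+3\sigma=\pi-\psi.
\]
The point $-1$ is at distance $\sin\psi$ from this sector, which also contains $1/w$. Hence $|1+w|\ge\sin\psi$ and $|1+1/w|\ge\sin\psi$.
\end{proof}

The angle thus controls both sides of the tradeoff. It caps the amplification at $1/\sin\psi$, and it raises the exponent $1/\beta$ in \eqref{eq:T} from about $1/2$ towards $1$.

\subsection{Sensitivity Analysis}\label{ss:sens}
When $A_t=A$ for all $t$, the iterates approach $(I+\eta A)^{-1}y$. The next proposition compares the output with this point when the matrices vary. The $A_t$ need not be symmetric.

\begin{proposition}\label{pr:sens}
Let $A$ be symmetric with $0\prec A\preceq I$. Suppose $\|A^{-1/2}(A_t-A)A^{-1/2}\|\le a$ for all $t$, where $a<b:=\sin\psi$. Set
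\[
p=(I+\eta A)^{-1}y,\qquad H=\eta A(I+\eta A)^{-1},\qquad K=\frac{b+\zeta}{b-a}.
\]
The output of Algorithm~\ref{alg:1} satisfies
\begin{align}
\|A^{1/2}\xe\|&\le K\,\|A^{1/2}p\|,\label{eq:s1}\\
\|H^{-1/2}(\xe-p)\|&\le\frac{2\zeta+15aK}{b}\,\|H^{1/2}y\|.\label{eq:s2}
\end{align}
\end{proposition}
\begin{proof}
For $t<T$ let $e_t=A^{-1/2}(A_t-A)x_t$, and let $e_T=0$. Then $\|e_t\|\le a\|A^{1/2}x_t\|$. Write $\tau_t=\sum_{s\ge t}c_s$. Since $y=p+\eta Ap$ and the weights sum to one,
\[
x_t-p=\underbrace{\eta\tau_tAp-\eta\sum_{s<t}c_sA(x_{t-1-s}-p)}_{\text{Fixed graph}}
\ -\ \underbrace{\eta\sum_{s<t}c_sA^{1/2}e_{t-1-s}}_{\text{Perturbation}}.
\]
Let $X$, $E$ and $B$ be the series in $q$ whose $t$-th coefficients are $\theta^{-t}(x_t-p)$, $\theta^{-t}e_t$ and $\theta^{-t}\tau_tA^{1/2}p$. Modulo $q^{T+1}$, the recursion becomes
\begin{equation}\label{eq:X}
X=(I+hA)^{-1}A^{1/2}(\eta B-hE).
\end{equation}
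Let $\|\cdot\|_T$ be the Euclidean norm of the coefficients of degree at most $T$. We use two facts.

First, by Parseval's identity, multiplying by a matrix function holomorphic near the closed unit disc increases $\|\cdot\|_T$ by at most the supremum of its norm on the disc. For functions of $A$, this supremum can be computed one eigenvalue at a time.

Second, let $S=(\sum_{t\le T}\theta^{-2t})^{1/2}$. For any matrix $G$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\|G(\xe-p)\|\le\|GX\|_T/S.
\end{equation}

We begin with the transient term $B$. Let $P=\|A^{1/2}p\|$. We have
\[
\sum_t\theta^{-t}\tau_t\le\frac1{1-\theta}\sum_sc_s\theta^{-s}=\frac{(1+\theta)^\beta}{1-\theta}\le\frac4{1-\theta}.
\]
Since $S\ge\theta^{-T}$, the choice of $T$ ensures $2\eta\|B\|_T\le\zeta SP$.

Next, set $Z=SP+\|A^{1/2}X\|_T$, so that $\|E\|_T\le aZ$. Proposition~\ref{pr:gain} and \eqref{eq:X} yield
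\[
b\,\|A^{1/2}X\|_T\le2\eta\|B\|_T+\|E\|_T\le\zeta SP+aZ.
\]
Hence $bZ\le(b+\zeta)SP+aZ$, that is, $Z\le KSP$. By \eqref{eq:cs}, $\|A^{1/2}\xe\|\le Z/S$, which proves \eqref{eq:s1}.

For \eqref{eq:s2}, note that $H^{-1/2}A^{1/2}=\eta^{-1/2}(I+\eta A)^{1/2}$. At an eigenvalue $\lambda$ of $A$, the factor multiplying $B$ in $H^{-1/2}X$ has modulus at most $2\sqrt2\,\eta/b$, because $1+\eta\lambda\le2\eta$. The factor multiplying $E$ has modulus
\[
\sqrt{\frac{1+\eta\lambda}{\eta}}\;\frac{|h|}{|1+\lambda h|}\le
\begin{cases}
\sqrt{2/\eta}\cdot10\eta/b&\text{if }\eta\lambda\le1,\\
\sqrt{2\lambda}/(\lambda b)&\text{if }\eta\lambda>1,
\end{cases}
\]
which is at most $15\sqrt\eta/b$ in both cases. Therefore
\[
\|H^{-1/2}X\|_T\le(2\zeta+15aK)\sqrt\eta\,SP/b.
\]
We conclude with \eqref{eq:cs} and the inequality $\eta P^2=y^T\eta A(I+\eta A)^{-2}y\le y^THy$.
\end{proof}

\subsection{Exploiting Slow Changes}\label{ss:slow}
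We now turn a window of rounds into a single product with a better conditioned matrix.

\begin{proposition}\label{pr:block}
There are a number $\eta\le\chi$ with $\ell^2\lesssim\eta$ and a linear protocol lasting at most $\ell$ rounds with the following property. Started at round $t$ of an admissible sequence, it multiplies its input by a matrix $M$ such that $M\ones=0$, $\ones^TM=0$ and
\[
\|H_t^{-1/2}(M-H_t)H_t^{-1/2}\|\le\sigma^2/2,\qquad H_t:=\eta W_t(I+\eta W_t)^{-1}.
\]
\end{proposition}
\begin{proof}
Take $\psi=\sigma$ and $\zeta=\sigma^3/200$, so that $1/\beta\le1/2+2\sigma$. For $1\le\eta\le\chi$, the bound \eqref{eq:T} gives $T\le C_1\sigma^{-3}\sqrt\eta$ with an absolute constant $C_1\ge1$. Let $\eta_0=(\sigma^6\ell/(400C_1))^2\le\chi$.

If $\eta_0<1$, then $\ell\lesssim1$. We take $\eta=\sigma^2/2$ and $M=\eta W_t$, which costs one round. The matrix to be bounded equals $\eta W_t$, so the claim holds.

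If $\eta_0\ge1$, then $\ell>1$, which implies $\ell\le1/\delta$. We take $\eta=\eta_0$, run Algorithm~\ref{alg:1} on $W_t,W_{t+1},\dots$, and return $My=y-\xe$. This lasts $T\le\sigma^3\ell/400$ rounds. By \eqref{eq:S}, Proposition~\ref{pr:sens} applies with $A=W_t$ and
\[
a=(1+\delta)^T-1\le2\delta T\le\sigma^3/200.
\]
Here $b\ge\sigma/2$ and $K\le2$, so the factor in \eqref{eq:s2} is at most $64\sigma^2/200\le\sigma^2/2$. Since $My-H_ty=p-\xe$, the claim follows.
\end{proof}

\subsection{Convergence Rate}\label{ss:rate}
Let $M_0,M_1,\dots$ be the matrices applied by successive runs of this protocol, and let $\eta$ be as in Proposition~\ref{pr:block}.

\begin{algorithm}[H]
\caption{Two-Level Regularized Gossip}\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE A vector $y$, parameters $\chi,\alpha,\delta$, an accuracy $\varepsilon\in(0,1)$.
\IF{$\phi\le\pi/2-4\sigma$}
\STATE Repeat $\lceil\log_2(\sqrt{3\chi/\eta}/\varepsilon)\rceil$ times: replace $y$ by the output of Algorithm~\ref{alg:1}, run on the next matrices $M_j$ with parameters $(\phi+\sigma,\ \eta',\ 1)$, where $\eta'=12\chi/(\eta\sigma^2)$.
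\ELSE
\STATE Repeat $\lceil12(\chi/\eta)\ln(1/\varepsilon)\rceil$ times: replace $y$ by $y-\frac12M_jy$, using the next $M_j$.
\ENDIF
\ENSURE The current vector $y$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:up}
On every admissible sequence, Algorithm~\ref{alg:2} is $\varepsilon$-accurate and uses $\lesssim T_\star\ln(2/\varepsilon)$ rounds.
\end{theorem}
\begin{proof}
Every step preserves the mean and fixes constant vectors, so we may assume $y\perp\ones$.

Suppose first that $\phi\le\pi/2-4\sigma$, and let $\bar H=\eta W(I+\eta W)^{-1}$. We have $H_t^{-1}=I+(\eta W_t)^{-1}$, and likewise for $\bar H$. So \eqref{eq:A} implies $(1-\alpha)\bar H\preceq H_t\preceq(1+\alpha)\bar H$. Combined with Proposition~\ref{pr:block}, this gives
\[
\|\bar H^{-1/2}(M_j-\bar H)\bar H^{-1/2}\|\le\alpha+(1+\alpha)\sigma^2/2\le\alpha+\sigma^2=:a.
\]
Moreover $W\succeq I/(2\chi)$ and $\eta\le\chi$, hence $\frac{\eta}{3\chi}I\preceq\bar H\preceq I$.

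We apply Proposition~\ref{pr:sens} with $A=\bar H$. The margin is
\[
b-a=\sin(\phi+\sigma)-\sin\phi-\sigma^2\ge\sigma\sin(3\sigma)-\sigma^2\ge\sigma^2,
\]
so $K\le2/\sigma^2$. By \eqref{eq:s1},
\[
\|\bar H^{1/2}\xe\|\le\frac2{\sigma^2}\cdot\frac{3\chi}{\eta'\eta}\,\|\bar H^{1/2}y\|=\frac12\|\bar H^{1/2}y\|.
\]
Returning to the Euclidean norm costs a factor $\sqrt{3\chi/\eta}$, which proves accuracy.

In each repetition, $\beta=1/\rho-8\sigma/\pi\ge1$, so $1/\beta\le\rho+3\sigma$. Also $\eta'\lesssim\chi/\ell^2$. By \eqref{eq:T}, one repetition uses $\lesssim(\chi/\ell^2)^\rho$ matrices $M_j$, each costing at most $\ell$ rounds. The number of repetitions is $\lesssim\ln(2/\varepsilon)$.

Suppose now that $\phi>\pi/2-4\sigma$. Write $M_j=H_t^{1/2}(I+\Delta)H_t^{1/2}$, where $\|\Delta\|\le1/4$ and $\frac\eta{2\chi}I\preceq H_t\preceq I$. Then
\[
\|y-\tfrac12M_jy\|^2\le\|y\|^2-\Big(\frac34-\frac{25}{64}\Big)y^TH_ty\le\Big(1-\frac{\eta}{6\chi}\Big)\|y\|^2,
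\]
which proves accuracy. The number of rounds is $\lesssim\ell\,(\chi/\ell^2)\ln(2/\varepsilon)$. In this case $1-\rho\le3\sigma$, so $\chi/\ell^2=O((\chi/\ell^2)^\rho)$.
\end{proof}

\subsection{Computational Complexity}
In each round, an agent sends one real number to its neighbors. It stores its own entries of the past products at both levels, which amounts to $\lesssim T_\star$ numbers, and forms weighted sums of them. No routing or knowledge of future graphs is needed. The proof is deterministic, so the graphs may be chosen by an adversary who observes the execution.

\section{Lower Bounds}\label{sec:low}
We follow the strategy of \citep{KGGR,Met1} and move a bottleneck so that information advances by one vertex per round. The difficulty is to do so while respecting \eqref{eq:A} and \eqref{eq:S}. We need a well connected graph that changes little when all edges passing over a given vertex are cut there.

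\subsection{A Graph with Long Edges}
Such a graph comes from fractional noise. Part (i) below is the argument of Helson and Szeg\H{o} \citep{HS} bounding the angle between past and future. The proof is in Appendix~\ref{app}.

\begin{proposition}\label{pr:Q}
Let $0<d<1/2$ and $N\ge1$. There is a positive definite quadratic form $Q$ on $\reals^N$, whose matrix has unit diagonal, with the following properties. For $z=(z_0,\dots,z_N)$, write $u_k=z_k-z_{k-1}$ and let $\bar z$ be the mean of $z$.
\begin{enumerate}
\item[(i)] If the support of $v$ lies to the left of that of $v'$, then
\[
|Q(v+v')-Q(v)-Q(v')|\le\sin(\pi d)\,\big(Q(v)+Q(v')\big).
\]
\item[(ii)] For $0\le i\le j\le N$, let $u_{(i,j]}$ keep the entries $u_{i+1},\dots,u_j$ and set the others to zero. Then $z\mapsto Q(u_{(i,j]})$ is the form of a Laplacian with all its edges inside $\{i,\dots,j\}$.
\item[(iii)] With $\nu=\frac12d(1-2d)N^{2d-2}$, we have $\nu\sum_k(z_k-\bar z)^2\le Q(u)\le4\|z\|^2$.
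\end{enumerate}
\end{proposition}

\subsection{A Moving Bottleneck}
To move the bottleneck slowly, we lay this graph over a longer path and interpolate between successive cuts.

\begin{proposition}\label{pr:bottle}
There are an integer $D\ge2$ with $T_\star\lesssim D$ and Laplacians $W^{(0)},\dots,W^{(D)}$ on the vertices $\{0,\dots,D\}$ such that
\begin{enumerate}
\item[(a)] $W^{(s)}$ has no edge $\{i,j\}$ with $i<s<j$;
\item[(b)] every sequence $W_t=W^{(s_t)}$ with $|s_{t+1}-s_t|\le1$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
A fixed path on $\lfloor\sqrt\chi\rfloor$ vertices has condition number at most $\chi$. After scaling, it proves the claim whenever $T_\star\lesssim\sqrt\chi$. Since $T_\star=\sqrt\chi\,(\chi/\ell^2)^{\rho-1/2}$, this covers the cases $\phi<2\sigma$ and $\ell=\sqrt\chi$. From now on, assume $\phi\ge2\sigma$ and $\ell=\max\{1,1/\delta\}$. Set
\[
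d=\frac{\phi-\sigma}\pi,\qquad a=\sin(\pi d),\qquad
\gamma=\frac{1+a}{1-a}\cdot\frac{1+\sigma/2}{1-\sigma/2},\qquad g=\lceil\gamma\ell\rceil\ge2.
\]
Both $d$ and $1-2d$ are at least $\sigma/\pi$, and $\gamma\lesssim1$ because $a\le\cos\sigma$. The function $x\mapsto\operatorname{artanh}(\sin x)$ has derivative at least one on $[0,\pi/2)$, and $\operatorname{artanh}(\sigma/2)\le\sigma$. So $\operatorname{artanh}a+\operatorname{artanh}(\sigma/2)\le\operatorname{artanh}\alpha$, which means
\begin{equation}\label{eq:gamma}
\frac{\gamma-1}{\gamma+1}\le\alpha.
\end{equation}

\emph{The graphs.} Let $D=Ng$, for an integer $1\le N\le\chi$ chosen below. For $x\in\reals^{D+1}$, put $z_k=x_{kg}$ and $u_k=z_k-z_{k-1}$. Define the path form
\[
P(x)=\frac{16g}{\sigma^2}\sum_{i=1}^D(x_i-x_{i-1})^2\ \ge\ \frac{16}{\sigma^2}\|u\|^2,
\]
and let $F=P+Q(u)$. For $j=0,\dots,N$, let
\[
R_j=Q(u_{<j})+Q(u_{>j+1}),
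\]
where $u_{<j}$ and $u_{>j+1}$ keep only the indicated entries. For an integer $s=(j+\xi)g$ with $0\le j<N$ and $\xi\in[0,1]$, set
\[
F_s=P+(1-\xi)R_j+\xi R_{j+1}.
\]
By Proposition~\ref{pr:Q}(ii), $F_s$ is the form of a Laplacian. Each edge of $R_j$ or $R_{j+1}$ lies inside $[0,jg]$ or inside $[(j+1)g,D]$. This proves (a).

\emph{Amplitude.} Let $u'=u_{<j}+u_{>j+1}$. The vector $u-u'$ has at most two nonzero entries, so $Q(u-u')\le2\|u\|^2\le\sigma^2P/8$. It follows that
\[
|Q(u')-Q(u)|\le2\sqrt{Q(u)\,\sigma^2P/8}+\sigma^2P/8\le\tfrac\sigma2F.
\]
By Proposition~\ref{pr:Q}(i),
\[
(1-a)(P+R_j)\le P+Q(u')\le(1+a)(P+R_j).
\]
Setting $F'=\frac{1-\sigma/2}{1+a}F$, we get $F'\le P+R_j\le\gamma F'$ for every $j$. Therefore
\begin{equation}\label{eq:sand}
F'\le F_s\le\gamma F'\qquad\text{for all }s.
\end{equation}
In view of \eqref{eq:gamma}, condition \eqref{eq:A} holds with reference form $\frac{1+\gamma}2F'$.

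\emph{Speed.} For the appropriate $j$,
\[
|F_{s+1}-F_s|=\frac{|R_{j+1}-R_j|}{g}\le\frac{\gamma F'}{g}\le\delta\min\{F_s,F_{s+1}\},
\]
since $g\ge\gamma\ell$ and $\ell\ge1/\delta$. This is \eqref{eq:S}.

\emph{Conditioning.} We have $F\le(64g/\sigma^2+4)\|x\|^2$. For the lower bound, let $x\perp\ones$ and compare each $x_i$ with $z_{\lfloor i/g\rfloor}$. The Cauchy--Schwarz inequality along the path gives $\sum_i(x_i-z_{\lfloor i/g\rfloor})^2\le gP$. By Proposition~\ref{pr:Q}(iii) and $\nu\le1$,
\[
\|x\|^2\le\sum_i(x_i-\bar z)^2\le2g\sum_k(z_k-\bar z)^2+2gP\le\frac{2g}\nu F.
\]
Now $2-2d=1/\rho+2\sigma/\pi$ and $N\le\chi$, so $1/\nu\lesssim N^{1/\rho}$. By \eqref{eq:sand}, the nonzero eigenvalues of all the $F_s$ lie in one interval whose endpoints have ratio at most $\Lambda\ell^2N^{1/\rho}$. Here $\Lambda\ge1$ does not depend on $N$, and $\Lambda\lesssim1$.

Choose $N=\lfloor(\chi/(\Lambda\ell^2))^\rho\rfloor$. If $N=0$, then $T_\star\le\sqrt{\Lambda\chi}$ and the fixed path suffices. Otherwise, scaling all the $F_s$ by a common factor gives \eqref{eq:C}, and $T_\star\lesssim N\ell\le D$.
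\end{proof}

\subsection{Optimality of the Rate}\label{ss:opt}
Take these graphs, with $n=D+1$ agents, and let $m=\lfloor n/3\rfloor\ge n/5$. Call $V_1$ the first $m$ agents and $V_2$ the last $m$. In the \emph{sweeping network}, $s_t$ visits the remaining agents from left to right, then from right to left, and so on, repeating the endpoint at each turn. This sequence is admissible and each sweep lasts at least $m$ rounds. By (a), information held behind $s_t$ at the start of round $t$ cannot get beyond $s_t$ during that round.

\begin{theorem}\label{th:low}
On the sweeping network, any protocol that is $\varepsilon$-accurate for some $\varepsilon<1/5$, with probability greater than $1/2$ on each input, needs more than $m$ rounds, and $T_\star\lesssim m$. This holds even with unlimited messages and knowledge of all the graphs.
\end{theorem}
\begin{proof}
Let $y$ be plus or minus the indicator of $V_1$, so that $\|y-\bar y\ones\|\le\sqrt m$. After at most $m$ rounds, the state of the agents in $V_2$ does not depend on the sign. The two possible means are $\pm m/n$. For every outcome of the random choices, one of the signs therefore leaves an error of norm at least $\sqrt m\cdot m/n\ge\sqrt m/5$. Hence the protocol fails with probability at least $1/2$ on one of the two inputs.
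\end{proof}

\section{Extensions \& Links with Other Methods}\label{sec:ext}

\subsection{Decentralized Optimization}
Suppose agent $i$ holds an $L$-smooth, $\mu$-strongly convex function $f_i$, and all agents seek the minimizer $x^*$ of $\sum_if_i$. Let $\kappa=L/\mu$.

We use the following result on the method ADOM+ \citep{KGGR}. Suppose that at iteration $k$ the agents can multiply by a matrix $G_k$, not necessarily symmetric, with $G_k\ones=0$, $\ones^TG_k=0$ and $\|x-G_kx\|^2\le(1-1/\chi')\|x\|^2$ on $\ones^\perp$. Then ADOM+ brings all agents within distance $\varepsilon$ of $x^*$ in $O(\chi'\sqrt\kappa\ln(C_0/\varepsilon))$ iterations, where $C_0$ depends on the instance and the starting point. An iteration takes $O(1)$ local gradients and $O(1)$ simultaneous products with $G_k$.

For the lower bound we use the span model of \citep{Sca,KGGR}. Each agent starts from $0\in\ell_2$. It may form linear combinations of the vectors it holds, evaluate its own gradient at them, and receive vectors from its current neighbors.

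\begin{theorem}
On every admissible sequence, accuracy $\varepsilon$ can be reached with $O(\sqrt\kappa\ln(C_0/\varepsilon))$ gradients per agent and $\lesssim T_\star\sqrt\kappa\ln(C_0/\varepsilon)$ rounds. Conversely, let $\kappa\ge41$ and $\varepsilon\le1/4$. There is an instance on which any span method needs $\gtrsim T_\star\sqrt\kappa\ln(1/\varepsilon)$ rounds to find $x$ with $\|x-x^*\|\le\varepsilon\|x^*\|$.
\end{theorem}
\begin{proof}
Algorithm~\ref{alg:2} with accuracy $1/2$ is a linear map $\Phi_k$ that fixes constants and preserves means. Thus $G_k=I-\Phi_k$ meets the conditions above with $\chi'=4/3$, which proves the upper bound.

For the lower bound, use the sweeping network and the splitting of Nesterov's quadratic from \citep{AS,Sca}. Let $f_i(x)=\frac\mu2\|x\|^2+\frac{L-\mu}4\varphi_i(x)$, where
\[
\varphi_i(x)=
\begin{cases}
(x_1-1)^2+\sum_{k\ge1}(x_{2k}-x_{2k+1})^2&\text{if }i\in V_1,\\
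\sum_{k\ge1}(x_{2k-1}-x_{2k})^2&\text{if }i\in V_2,\\
0&\text{otherwise.}
\end{cases}
\]
The minimizer is $x^*_k=\xi^k$, where $\xi\in(0,1)$ solves
\[
\frac{(1-\xi)^2}\xi=\frac{2n}{m(\kappa-1)}\le\frac{10}{\kappa-1}.
\]
In particular $\xi\ge1/2$ and $\ln(1/\xi)=O(\kappa^{-1/2})$.

Say that an agent has level $j$ if all its vectors are supported on the first $j$ coordinates. Gradient evaluations preserve odd levels in $V_1$, even levels in $V_2$, and all levels elsewhere. Sweep $j$ starts next to $V_1$ for odd $j$, and next to $V_2$ for even $j$. We claim that throughout sweep $j$ all agents have level $j$, and those ahead of the bottleneck have level $j-1$.

Indeed, local computations preserve these two properties by parity, and communication preserves them by (a). They hold initially. At the end of sweep $j$ everyone has level $j$, so they hold at the start of sweep $j+1$.

After $t$ rounds, every available vector therefore satisfies $\|x-x^*\|\ge\xi^{t/m+1}\|x^*\|$. Accuracy $\varepsilon\le1/4\le\xi^2$ then requires $t\ge\frac m2\ln(1/\varepsilon)/\ln(1/\xi)$.
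\end{proof}

\subsection{Flooding Time}
A fixed graph has diameter $O(\sqrt\chi\ln n)$ \citep{AM,Chung}. For changing graphs, the analogous quantity is the \emph{flooding time}. This is the worst-case number of rounds a message needs to reach everyone when all informed agents forward it.

\begin{corollary}
Every admissible sequence has flooding time $\lesssim T_\star\ln n$. Some admissible sequence has flooding time $\gtrsim T_\star$.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:2} on the indicator of one agent, with $\varepsilon=1/(2n)$. Every output entry is positive, while agents not reached by flooding would still hold zero. For the second claim, use the sweeping network.
\end{proof}

\subsection{Inexact Gradients and Fractional Filters}
Gossip on a changing graph resembles gradient descent on a quadratic with relative errors, here measured in the energy norm. For errors relative to the Euclidean norm of the gradient, the method of \citep{Vas} keeps the square-root rate up to errors of order $\kappa^{-1/2}$. Vasin and Gasnikov \citep{VG} recently used potential theory to show that a fixed error rules out this rate on quadratics. Their bound concerns a black-box oracle. It does not apply to agents who see the graph and can route messages, which is why Section~\ref{sec:low} bounds the speed of information instead.

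Several of our tools are classical. The function $h$ is a damped fractional integrator, as in Bode's design for a constant phase margin \citep{Bode}. Fractional memory was used to accelerate stochastic gradient descent in \citep{Yar}. The exponent $\rho$ is that of polynomial approximation near a corner \citep{DTT}. Proposition~\ref{pr:sens} is a small-gain argument \citep{Zames}, in the spirit of \citep{LRP}. Placing an outer acceleration around approximate resolvents follows \citep{LMH}, and extrapolation was applied to gossip on fixed graphs in \citep{KF}.

\section{Conclusion and Perspectives}
Formula \eqref{eq:main} gives the cost of averaging, and the network factor in decentralized optimization, for every amplitude and speed of spectral change. In particular, the square-root rate survives up to logarithms exactly when $\alpha\ln(\chi/\ell^2)=O(\ln\ln\chi)$.

Our bounds match only up to a power of $\log\chi$. That power is large and has not been optimized, and we make no claim about practical performance. The hard networks are weighted, and the protocol assumes exact arithmetic and known bounds on $\chi,\alpha,\delta$. It would be useful to remove the logarithms, to shorten the memory of the weights, and to adapt the regularization to the observed changes.

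\appendix
\section{Deferred Proof}\label{app}
\subsection{Proof of Proposition~\ref{pr:Q}}
Let $r_k$ be the Fourier coefficients of $|1-q|^{-2d}$ on the unit circle, normalized so that $r_0=1$. They are the autocorrelations of fractional noise, and equal \citep{Hos}
\[
r_k=\prod_{j=1}^k\frac{j-1+d}{j-d}.
\]
Define $Q(u)=\sum_{k,l}r_{|k-l|}u_ku_l$. For a constant $c>0$,
\[
Q(u)=c\int\Big|\sum_ku_kq^k\Big|^2\,|1-q|^{-2d},
\]
where integrals are taken over the unit circle with the uniform measure. So $Q$ is positive definite.

\emph{Part (i).} Let $V=\sum v_kq^k$ and $V'=\sum v'_kq^k$. On the circle, $\overline VV'$ is a polynomial in $q$ without constant term. The function $(1-q)^{-2d}$ belongs to the Hardy space $H^1$, because $2d<1$. Hence $\int\overline VV'(1-q)^{-2d}=0$.

Write $|1-q|^{-2d}=(1-q)^{-2d}e^{i\vartheta}$, where $|\vartheta|\le\pi d$. The bilinear form associated with $Q$ is then
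\[
Q(v,v')=c\int\overline VV'\,(1-q)^{-2d}\big(e^{i\vartheta}-\cos\pi d\big).
\]
We have
\[
|e^{i\vartheta}-\cos\pi d|^2=1-2\cos\vartheta\cos\pi d+\cos^2\pi d\le\sin^2\pi d.
\]
By the Cauchy--Schwarz inequality, $|Q(v,v')|\le\sin(\pi d)\sqrt{Q(v)Q(v')}$, which gives (i).

\emph{Part (ii).} The second differences
\[
w_m=r_{m-1}-2r_m+r_{m+1}=\frac{(1-2d)(2-2d)\,r_{m-1}}{(m-d)(m+1-d)},\qquad m\ge1,
\]
are positive and decreasing. Both $r_m$ and $m(r_m-r_{m+1})$ tend to zero, so summation by parts gives $r_k=\sum_{m>k}(m-k)w_m$.

Two integers at distance $k<m$ belong to exactly $m-k$ of the intervals $(i',i'+m]$ with $i'\in\mathbb Z$. Extending $u$ by zero, we obtain
\[
Q(u)=\sum_{\substack{i',j'\in\mathbb Z\\ i'<j'}}w_{j'-i'}\Big(\sum_{i'<k\le j'}u_k\Big)^2.
\]
For $u_{(i,j]}$, the inner sum equals $z_{\Pi(j')}-z_{\Pi(i')}$, where $\Pi$ is the projection onto $[i,j]$. This proves (ii).

\emph{Part (iii).} In the graph of $Q(u)$, the degree of a vertex is the value of the form at its indicator. This is $1$ or $2-2r_1$, so $Q(u)\le4\|z\|^2$. Every pair of vertices has weight at least $w_N$, hence
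\[
Q(u)\ge Nw_N\sum_k(z_k-\bar z)^2.
\]
For $j\ge2$, convexity of $1/x$ gives
\[
\ln\frac{j-d}{j-1+d}=\int_{j-1+d}^{j-d}\frac{dx}x\le(1-2d)\int_{j-1}^j\frac{dx}x.
\]
Together with $r_1\ge d$, this yields $r_N\ge dN^{2d-1}$. Therefore $Nw_N\ge(1-2d)r_N/(2N)\ge\nu$, which completes the proof.\qed

\end{document}
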